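\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\five}[5]{\begin{tikzpicture}[x=.75cm,y=.6cm]
 \draw (-1,0)--(1,0);
 \draw (0,0)--(0,1) node[above]{$#3$};
 \draw (-1,0)--(-1.7,.8) node[left]{$#1$};
 \draw (-1,0)--(-1.7,-.8) node[left]{$#2$};
 \draw (1,0)--(1.7,.8) node[right]{$#4$};
 \draw (1,0)--(1.7,-.8) node[right]{$#5$};
 \end{tikzpicture}}

\title{The safety radii of balanced minimum evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

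\begin{abstract}
The safety radius of a tree reconstruction method is the largest error in
the input distances, relative to the shortest internal edge, that the
method always tolerates.  We prove that the search for a balanced minimum
evolution tree by subtree pruning and regrafting, started at an arbitrary
tree, has the optimal safety radius $1/2$.  This closes the gap between
$1/3$ and $1/2$ left by Bordewich, Gascuel, Huber, and Moulton in 2009.
We also prove that the edge safety radius of the balanced minimum evolution
criterion is exactly $1/3$.  The proofs count arcs in a random
planarization, and are completed by a five-leaf identity in the first case
and by separating a tree at a common root in the second.
\end{abstract}

\section{Introduction}

Balanced minimum evolution (BME) was developed by Desper and Gascuel
\cite{DG02,DG04} from a formula of Pauplin for the length of a tree
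\cite{Pauplin}.  Given estimated distances between taxa, it assigns to each
binary tree a weighted sum of the distances and selects a tree for which
the sum is least.  Neighbor joining is a greedy algorithm for this
criterion \cite{GS06}.  Exact minimization is NP-hard \cite{FJ12}, and the
program FastME relies on local search, in particular on the balanced
subtree prune and regraft algorithm, BSPR \cite{LDG15}.  The basic question
about any of these methods is how much error in the distances it can
withstand.

Atteson made the question precise in two ways \cite{Atteson}.  The
\emph{safety radius} of a method is the largest $\rho$ such that the true
tree is returned whenever all errors are smaller than $\rho$ times the
length of its shortest internal edge.  The \emph{edge safety radius} is the
largest $\rho$ such that an edge is recovered whenever all errors are
smaller than $\rho$ times the length of that edge, however short the other
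edges are.  He showed that no method has safety radius above $1/2$ and that
neighbor joining attains this value.  Mihaescu, Levy, and Pachter proved his
conjecture that the edge safety radius of neighbor joining is $1/4$
\cite{MLP09}.

For BSPR, Bordewich, Gascuel, Huber, and Moulton proved that the safety
radius is at least $1/3$ for every starting tree \cite{BGHM09}, which left
open whether it is $1/2$.  Pardi, Guillemot, and Gascuel then obtained the
value $1/2$ for the exact BME minimizer \cite{PGG10}, a result that does
not exclude other local minima.  Bordewich and Mihaescu studied the greedy
insertion algorithm for BME, and FastME started from the greedy tree.  They
showed that both are correct on quartet consistent input and that both have
edge safety radius $1/3$ \cite{BM13}.  To our knowledge, $1/3$ has remained
the best bound for BSPR from an arbitrary starting tree, and the edge
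safety radius of the BME criterion itself has not been determined.

We determine both constants by comparing trees through their random
planarizations.

\begin{definition}[trees, branches, and distances]
A \emph{tree on $X$} is an unrooted tree with leaf set $X$ in which every
other vertex has degree three.  Deleting an edge leaves two
\emph{branches}, each rooted at an endpoint of that edge.  We identify a
branch with its set of leaves and say that the tree \emph{displays} the
resulting split of $X$.  A branch with two leaves is a \emph{cherry}.
Positive edge lengths $w_e$ give a \emph{tree metric} on $X$ by summation
along paths.  A \emph{dissimilarity} is any real function on the unordered
pairs of distinct elements of $X$.  The norms $\|\cdot\|_1$ and
$\|\cdot\|_\infty$ are taken over these pairs.
\end{definition}

\begin{definition}[balanced length and BSPR]
Let $k_T(x,y)$ be the number of internal vertices on the path between the
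leaves $x$ and $y$ of $T$.  The \emph{balanced length} of $T$ for a
dissimilarity $\delta$ is
\[
 L_\delta(T)=\sum_{\{x,y\}\subseteq X}\pi_T(x,y)\,\delta(x,y),
 \qquad \pi_T(x,y)=2^{-k_T(x,y)}.
\]
An \emph{SPR move} prunes a branch, suppresses the vertex of degree two
left behind, and joins the root of the branch to a new vertex subdividing
an edge of the remaining tree.  The move is \emph{improving} if it strictly
decreases $L_\delta$.  BSPR starts from any tree and makes improving moves
until none is available.
\end{definition}

Throughout, $T^*$ is a tree on $n=|X|\geq4$ leaves with edge lengths $w_e$
and tree metric $d$, the input $\delta$ is a dissimilarity, and
$\eps=\|\delta-d\|_\infty$.

\begin{theorem}\label{thm:spr}
Suppose that $\eps<w_e/2$ for every internal edge $e$ of $T^*$.  Then every
tree on $X$ can be turned into $T^*$ by at most $2(n-3)$ improving SPR
moves.  Hence BSPR returns $T^*$, whatever tree it starts from and
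whichever improving moves it selects.  The constant $1/2$ is best possible.
\end{theorem}

\begin{theorem}\label{thm:edge}
Suppose that $\eps<w_e/3$ for one internal edge $e$ of $T^*$.  Then every
tree minimizing $L_\delta$ displays the split of $e$.  The constant $1/3$
is best possible.
\end{theorem}

Thus the balanced length has no false local minimum under SPR moves at any
error level at which recovery of the whole tree can be guaranteed.  When
only some edges are long, exact minimization has a better guarantee than
neighbor joining and the same guarantee as greedy insertion.

Our use of planarization follows Pachter's proof of the Bandelt--Dress conjecture
\cite{Pachter26}.  There two trees are replaced by random planar orders cut
at a common root, and a sum over the choice of a leaf makes the unwanted
terms cancel on five-leaf trees.  We use the random planarization, but not his theorem
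or his identity.  It applies here because the balanced length is an average
over planar orders, as Semple and Steel observed \cite{SS04}.  For
Theorem~\ref{thm:spr} we start from the move used in \cite{BGHM09}, which
reunites two siblings of $T^*$.  The planar order shows that a second edge
of $T^*$ supplies the gain missing between $1/3$ and $1/2$, except in one
configuration, which we reduce to five leaves.  For Theorem~\ref{thm:edge}
we restrict a tree to the two sides of the missing split and join the
restrictions at a common root.

\section{Balanced length and the planar order}

\begin{definition}[planar order and arcs]
Let $T$ have at least three leaves.  Embed it in the plane by tossing an
independent fair coin at each internal vertex to fix the cyclic order of
its edges.  Walking around the embedded tree visits the leaves in a random
cyclic order, the \emph{planar order} of $T$.  For
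$\emptyset\ne S\subsetneq X$, an \emph{arc} of $S$ is a maximal run of
consecutive elements of $S$.  Let $\alpha_T(S)$ be the expected number of
arcs of $S$.
\end{definition}

A set and its complement have equally many arcs, and a branch of $T$ always
forms one arc.  Write $T-x$ for the tree obtained by deleting the leaf $x$
and suppressing its neighbor, and let $S_e$ be either branch of $T^*$ at
the edge $e$.  The next lemma collects standard facts; compare
\cite{SS04,Pachter26}.

\begin{lemma}[planar model]\label{lem:planar}
Let $T$ be a tree on $X$.
\begin{enumerate}
\item[(i)] The leaf $y$ immediately follows $x$ with probability
$\pi_T(x,y)$, and the two are adjacent with probability $2\pi_T(x,y)$.  In
particular, $\sum_{y\ne x}\pi_T(x,y)=1$ for every $x$.
\item[(ii)] Deleting $x$ from the planar order of $T$ gives the planar
order of $T-x$.
\item[(iii)] For $\emptyset\ne S\subsetneq X$,
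\begin{equation}\label{eq:alpha}
 \alpha_T(S)=\sum_{x\in S,\ y\notin S}\pi_T(x,y)
 =|S|-2\sum_{\{x,y\}\subseteq S}\pi_T(x,y),
\end{equation}
and
\begin{equation}\label{eq:length}
 L_d(T)=\sum_{e}w_e\,\alpha_T(S_e).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The walk leaving $x$ meets $y$ next exactly when it turns towards $y$ at
each of the $k_T(x,y)$ vertices between them.  With at least three leaves,
$x$ and $y$ cannot each follow the other.  This proves (i).  Deleting $x$
leaves the coins at the remaining vertices unchanged, which proves (ii).
Counting each arc at its last element gives the first equality in
\eqref{eq:alpha}, and the row sums in (i) give the second.  Finally,
$d(x,y)$ is the sum of $w_e$ over the edges separating $x$ from $y$, so
\eqref{eq:length} follows from \eqref{eq:alpha}.
\end{proof}

Pendant edges contribute the same amount to \eqref{eq:length} for every
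$T$.  We pass from $d$ to $\delta$ by the inequality
\begin{equation}\label{eq:compare}
 L_\delta(T)-L_\delta(T')
 \geq L_d(T)-L_d(T')-\eps\,\|\pi_T-\pi_{T'}\|_1.
\end{equation}

Two rules will be used to compute weights.  First,
$\sum_u2^{-\operatorname{depth}(u)}=1$ over the leaves of any branch, where
depth is the number of edges from its root.  The total weight of the pairs
between two disjoint branches is therefore $2^{-j}$, where $j$ is the
number of vertices strictly between their roots.  Second, if $\overline T$
is obtained from $T$ by contracting a cherry $\{u,v\}$ to a leaf $c$, then
\begin{equation}\label{eq:contract}
 \pi_T(u,v)=\tfrac12,\qquad
 \pi_T(u,z)=\pi_T(v,z)=\tfrac12\pi_{\overline T}(c,z)
 \quad(z\ne u,v),
\end{equation}
and all other weights agree.

\section{Regrafting a leaf to its twin}\label{sec:twin}

In this section and the next, every internal edge of $T^*$ has length at
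least $1$, and $\eps<1/2$.

\begin{definition}[twins and isolation]
Two leaves are \emph{twins} if they form a cherry of $T^*$.  For any leaves
$x,y$ with $k_T(x,y)\geq2$, let $T^{x\to y}$ be the result of pruning $x$
and regrafting it on the pendant edge of $y$.  For $x\in S$, let
$\iota_x(S)$ be the probability that neither neighbor of $x$ in the planar
order of $T$ belongs to $S$.
\end{definition}

By Lemma~\ref{lem:planar}(i) and a union bound,
\begin{equation}\label{eq:union}
 \iota_x(S)\geq1-\sum_{u\in S\setminus\{x\}}2^{1-k_T(x,u)},
\end{equation}
with equality when $|S|=2$.

\begin{lemma}[change in arcs]\label{lem:arcs}
If $k_T(x,y)\geq2$ and $x,y\in S\subsetneq X$, then
\[
 \alpha_T(S)-\alpha_{T^{x\to y}}(S)=\iota_x(S).
\]
\end{lemma}

\begin{proof}
Deleting $x$ from a cyclic order removes an arc of $S$ if both neighbors of
$x$ lie outside $S$, and otherwise preserves the number of arcs.  By
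Lemma~\ref{lem:planar}(ii),
$\alpha_T(S)=\alpha_{T-x}(S\setminus\{x\})+\iota_x(S)$.  Apply the same
formula to $T^{x\to y}$.  Deleting $x$ again gives $T-x$, and the last term
is now zero because $y$ is always a neighbor of $x$.
\end{proof}

\begin{lemma}[change in weights]\label{lem:weights}
Let $k=k_T(x,y)\geq2$ and $\lambda=2^{1-k}$.  Then
\[
 \|\pi_T-\pi_{T^{x\to y}}\|_1=2(1-\lambda)+\tau_k,
 \qquad
 \tau_k=\sum_{i=2}^k\bigl|2^{-i}-2^{i-k-2}\bigr|.
\]
Moreover, $\tau_2=0$ and $\tau_k\leq1-(2k-3)\lambda$ for $k\geq3$.
\end{lemma}

\begin{proof}
Let $Z_1,\ldots,Z_k$ be the branches hanging from the path from $x$ to $y$,
in order.  The pairs whose weights can change fall into the following
blocks, where $2\leq i\leq k$.  The entries are the total weights of the
blocks.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 &x,y&x,Z_1&y,Z_1&x,Z_i&y,Z_i&Z_1,Z_i\\ \hline
 T&2^{-k}&2^{-1}&2^{-k}&2^{-i}&2^{i-k-1}&2^{-i}\\
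 T^{x\to y}&2^{-1}&2^{-k}&2^{-k}&2^{i-k-2}&2^{i-k-2}&2^{1-i}
\end{array}
\]
Within a block all weights change by the same factor, so the norm can be
computed from the totals.  After summation over $i$ where appropriate, the
first, second, fifth, and sixth columns each contribute $(1-\lambda)/2$.
The third contributes nothing and the fourth contributes $\tau_k$.

Clearly $\tau_2=0$.  For $k\geq3$, write
\[
 \tau_k=(1-\lambda)-2\sum_{i=2}^k\min\{2^{-i},2^{i-k-2}\}.
\]
The minimum is $\lambda/2$ for $i=2$ and $i=k$, and it is at least
$\lambda$ for the other $k-3$ values of $i$.  This gives the stated bound.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $x,y$ be twins with $k=k_T(x,y)\geq2$, let $\lambda=2^{1-k}$, and let
$S\supsetneq\{x,y\}$ be a branch of $T^*$.  The move to $T^{x\to y}$ is
improving whenever
\[
 \iota_x(S)\geq
 \begin{cases}
  0,&k=2,\\
  1/8,&k=3,\\
  3/16,&k=4,\\
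  1/2-3\lambda,&k\geq5.
 \end{cases}
\]
In particular, it is improving if $k=2$ or $\iota_x(S)\geq1/2$.
\end{corollary}

\begin{proof}
Every internal edge of $T^*$ has $x$ and $y$ on the same side.  By
Lemma~\ref{lem:arcs}, no term of \eqref{eq:length} increases under the
move.  The term of the cherry $\{x,y\}$ decreases by at least $1-\lambda$.
The term of $S$ decreases by at least $\iota_x(S)$: either its edge is
internal, or only one leaf lies outside $S$ and $\iota_x(S)=0$.  By
Lemma~\ref{lem:weights}, the hypothesis implies $\iota_x(S)\geq\tau_k/2$.
Hence
\[
 L_d(T)-L_d(T^{x\to y})\geq1-\lambda+\frac{\tau_k}2
 =\frac12\|\pi_T-\pi_{T^{x\to y}}\|_1>0,
\]
and \eqref{eq:compare} applies with $\eps<1/2$.
\end{proof}

\begin{definition}[small and crossed branches]
A branch $S$ of $T^*$ is \emph{small} if the two branches below its root
are a cherry and a leaf, or two cherries.  It is \emph{crossed in $T$} if
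it consists of two pairs of twins $\{x,y\}$ and $\{x',y'\}$, labelled so
that $\{x,x'\}$ and $\{y,y'\}$ are cherries of $T$.
\end{definition}

A small branch always exists.  Indeed, root $T^*$ at a leaf and take a leaf
of greatest depth.  Its sibling is a leaf, and the sibling of the cherry
they form is a leaf or a cherry.

\begin{lemma}[choice of a leaf]\label{lem:choice}
Suppose that $T$ and $T^*$ have no common cherry, and let $S$ be a small
branch of $T^*$ that is not crossed in $T$.  Then there are twins
$x,y\in S$ for which the move to $T^{x\to y}$ is improving.
\end{lemma}

\begin{proof}
We verify the condition of Corollary~\ref{cor:criterion} by means of
\eqref{eq:union}.  No twins have $k_T=1$, and twins with $k_T=2$ satisfy
the condition.  We may therefore assume that
\begin{equation}\label{eq:three}
 k_T(u,v)\geq3\quad\text{for all twins }u,v\in S.
\end{equation}
Once $x$ and $y$ have been chosen, put $k=k_T(x,y)$ and $\lambda=2^{1-k}$.

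Suppose that $S=\{x,y,z\}$ with $x,y$ twins.  Since
$k_T(x,z)+k_T(y,z)\geq k+1$, we may name the twins so that
$k_T(x,z)\geq(k+1)/2$.  If $k=3$, then
$\iota_x(S)\geq1-\frac14-\frac12=\frac14$.  If $k\geq4$, then
$\iota_x(S)\geq1-\frac18-\frac14>\frac12$.  Both bounds suffice.

Suppose that $|S|=4$.  The subtree of $T$ spanning $S$ has two vertices of
degree three, which we call forks, and each fork is the nearer one for two
leaves of $S$.  Let $s\geq2$ count the vertices on the path between the
forks, including its ends.  Let $t_u$ count the vertices strictly between
$u\in S$ and its fork.  Then
\[
 k_T(u,v)=
 \begin{cases}
  t_u+t_v+1,&u,v\text{ have the same fork},\\
  t_u+t_v+s,&\text{otherwise}.
 \end{cases}
\]
Choose $x\in S$ with $t_x$ largest, and let $y$ be its twin.  If $t_x=0$,
then $S$ is the union of two cherries of $T$.  Neither is a pair of twins,
so $S$ is crossed, contrary to assumption.  If $t_x\geq2$, then
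$\iota_x(S)\geq1-\frac14-\frac18-\frac18=\frac12$, which suffices.

It remains to treat $t_x=1$.  If $y$ has the same fork as $x$, then
\eqref{eq:three} forces $t_y=1$ and $k=3$, and
$\iota_x(S)\geq1-3\cdot\frac14=\frac14$.  Otherwise let $x'$ be the leaf
sharing a fork with $x$, and let $y'$ be its twin.  Now
$\lambda=2^{-s-t_y}$ and
\begin{equation}\label{eq:last}
 \iota_x(S)\geq1-\lambda-2^{-1-t_{x'}}-2^{-s-t_{y'}}.
\end{equation}
Since $t_y\leq1$, we have $2^{-s-t_{y'}}\leq2\lambda$.  Thus
$\iota_x(S)\geq\frac12-3\lambda$, which settles $k\geq5$.  For the remaining
values, \eqref{eq:three} gives $t_{x'}+t_{y'}+s\geq3$.  The last two terms
subtracted in \eqref{eq:last} therefore sum to at most $\frac12+\frac18$ if
$t_{x'}=0$, and to at most $\frac14+\frac14$ if $t_{x'}=1$.  Hence
$\iota_x(S)\geq\frac38-\lambda$.  This is $\frac18$ for $k=3$ and $\frac14$
for $k=4$, as required.
\end{proof}

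\section{Crossed branches and a five-leaf identity}\label{sec:five}

Let $S=\{x,y,x',y'\}$ be a small branch of $T^*$ that is crossed in $T$,
with twins $\{x,y\},\{x',y'\}$ and with cherries $\{x,x'\},\{y,y'\}$ in
$T$.  We first bring these two cherries together.

\begin{lemma}[joining crossed cherries]\label{lem:join}
If $S$ is not a branch of $T$, then pruning $\{x,x'\}$ and regrafting it on
the edge above $\{y,y'\}$ is an improving move.  In the resulting tree
$T'$, the set $S$ is a branch and is still crossed.
\end{lemma}

\begin{proof}
Contract the two cherries to leaves $a$ and $b$, obtaining $\overline T$.
Since $S\ne X$ and $S$ is not a branch of $T$, we have
$k=k_{\overline T}(a,b)\geq2$.  In particular, at least two leaves lie
outside $S$, so the edge of $S$ in $T^*$ is internal.  Put
$\lambda=2^{1-k}$.  The tree $T'$ contracts to $\overline T^{\,a\to b}$, so
\eqref{eq:contract} and Lemma~\ref{lem:weights} give
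\[
 \|\pi_T-\pi_{T'}\|_1=2(1-\lambda)+\tau_k\leq3(1-\lambda).
\]

Apart from the edges above the two pairs of twins, every internal edge of
$T^*$ has a side containing $S$.  Contraction preserves the number of arcs
of such a side.  By Lemma~\ref{lem:arcs}, none of the corresponding terms
of \eqref{eq:length} increases, and the term of $S$ decreases by at least
$1-\lambda$.  The weight of each pair of twins rises from
$2^{-k-2}=\lambda/8$ to $1/8$.  By \eqref{eq:alpha}, its term decreases by
at least $(1-\lambda)/4$.  Therefore
$L_d(T)-L_d(T')\geq\frac32(1-\lambda)$, and the move is improving by
\eqref{eq:compare}.  The last assertion holds by construction.
\end{proof}

Once $S$ is a branch of both trees, its complement $Z$ acts as a fifth
leaf, as in Figure~\ref{fig:five}.  Averaging over the leaf to be moved
cancels all terms involving $Z$.

\begin{figure}[t]
 \centering
 \begin{tabular}{ccc}
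  \five{x}{y}{Z}{x'}{y'}&\five{x}{x'}{Z}{y}{y'}&\five{x}{y}{y'}{x'}{Z}\\
  $T^*$&$T$&$T^{x\to y}$
 \end{tabular}
 \caption{A crossed set $S$ that is a branch of both trees, with
 $Z=X\setminus S$ drawn as a leaf.  On the right is one of the four trees
 averaged in Lemma~\ref{lem:five}.}
 \label{fig:five}
\end{figure}

\begin{lemma}[five-leaf identity]\label{lem:five}
Suppose that $S$ is a branch of $T$.  Write $\bar u$ for the twin of
$u\in S$, and put
\[
 A=\delta(x,y)+\delta(x',y'),\quad
 B=\delta(x,x')+\delta(y,y'),\quad
 C=\delta(x,y')+\delta(x',y).
\]
Then
\begin{equation}\label{eq:five}
 L_\delta(T)-\frac14\sum_{u\in S}L_\delta(T^{u\to\bar u})
 =\frac{4(B-A)+(B-C)}{16}.
\end{equation}
At least one of these four moves is improving.
\end{lemma}

\begin{proof}
Weights within $Z$ are unaffected by the moves.  The four trees
$T^{u\to\bar u}$ are the images of $T^{x\to y}$ under the identity and the
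three double transpositions of $S$.  In $T^{x\to y}$, the total weights
from $Z$ to $x,y,y',x'$ are $\frac18,\frac18,\frac14,\frac12$.  Their
average is $\frac14$, which is the weight from $Z$ to each leaf of $S$ in
$T$.  These totals are divided among the leaves of $Z$ in the same
proportions in all five trees, so the terms involving $Z$ cancel.  The
weights within $S$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 &xy&x'y'&xx'&yy'&xy'&x'y\\ \hline
 T&1/8&1/8&1/2&1/2&1/8&1/8\\
 T^{x\to y}&1/2&1/4&1/8&1/4&1/4&1/8\\
 \text{average of the four}&3/8&3/8&3/16&3/16&3/16&3/16
\end{array}
\]
Subtracting the last row from the first gives $(5B-4A-C)/16$, which proves
\eqref{eq:five}.

Two internal edges separate the two pairs of twins in $T^*$.  If
$\delta=d$, we therefore have $B=C\geq A+4$.  In general,
$B-A\geq4-4\eps>2$ and $B-C\geq-4\eps>-2$, so the right side of
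\eqref{eq:five} is positive.
\end{proof}

\section{The common-root separation}

We now drop the assumptions on $\eps$ and on the edge lengths.  Fix an
internal edge $e$ of $T^*$, and color the leaves on its two sides red and
blue.  A set of leaves is \emph{mixed} if it contains both colors.  Let $T$
be a tree that does not display the split of $e$.

\begin{definition}[common-root separation]
Choose a minimal mixed branch of $T$, with root $v$.  Mixed branches exist,
since the complement of any leaf is one.  Below $v$ lie a red branch $U$
and a blue branch $V$.  The third branch $R$ at $v$ is mixed, since
otherwise $T$ would display the split.  Let $R_{\rm r}$ and $R_{\rm b}$ be
the rooted binary trees induced by $R$ on its red and its blue leaves.  The
\emph{separation} $T^\circ$ is the tree with a central edge that has $U$
and $R_{\rm r}$ attached to one end, and $V$ and $R_{\rm b}$ attached to
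the other.
\end{definition}

Equivalently, place a root on the edge between $U$ and $v$, restrict the
rooted tree to each color, and join the two restrictions at this common
root.  The tree $T^\circ$ displays the split of $e$.

\begin{lemma}[separation bounds]\label{lem:separation}
Put $\alpha=\alpha_T(S_e)$.  Then $\pi_{T^\circ}\geq\pi_T$ on all pairs of
equal color, $\alpha\geq3/2$, and
\[
 \|\pi_T-\pi_{T^\circ}\|_1\leq3(\alpha-1).
\]
\end{lemma}

\begin{proof}
Passing from $R$ to $R_{\rm r}$ or $R_{\rm b}$ only removes vertices from
paths, and it does not increase the depth of any leaf.  One vertex lies
between $U$ and $R$ in $T$, and one lies between $U$ and $R_{\rm r}$ in
$T^\circ$.  The same holds for $V$ and $R_{\rm b}$.  This proves the first
assertion.

Choose a minimal mixed branch within $R$, and let its root $v'$ have depth
$j\geq0$ in $R$.  Below $v'$ lie a red branch $U'$ and a blue branch $V'$.
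In the planar order of $T$, the block $U$ is next to $V$, and $U'$ is next
to $V'$.  These two changes of color cut the cyclic order into two
intervals, one on each side of the path from $v$ to $v'$.  The coin at $v$
decides which interval contains $U$, the coin at $v'$ decides which
contains $U'$, and the coin at each of the $j$ intermediate vertices
decides which contains the branch hanging there.  If the red leaves form a
single arc, then neither interval is mixed.  Given the coin at $v$, at most
one outcome of the other $j+1$ coins allows this.  A single arc therefore
has probability at most $2^{-j-1}$, and
\begin{equation}\label{eq:many-arcs}
 \alpha\geq2-2^{-j-1}\geq\frac32.
\end{equation}

Let $\omega$ be the sum of $\min\{\pi_T,\pi_{T^\circ}\}$ over the mixed
pairs.  Both weight functions have total $n/2$, and only mixed pairs can
lose weight.  Hence
\[
 \|\pi_T-\pi_{T^\circ}\|_1=2(\alpha-\omega).
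\]
Consider the mixed pairs with at least one leaf in $U\cup V$.  In $T$,
those between $U$ and $V$ have total weight $\frac12$.  Those containing a
given leaf $u\in R$ have total weight $2^{-1-\operatorname{depth}(u)}$,
with depth measured in $R$.  Altogether these pairs have weight $1$, of
which $2^{-j-1}$ comes from $u\in U'\cup V'$.  In $T^\circ$, their paths
contain the two ends of the central edge in place of $v$, and no other new
vertex.  Each pair therefore keeps at least half of its weight.  If
$u\in U'\cup V'$, the path also loses the vertex $v'$, so the pair keeps
all of its weight.  Thus $\omega\geq\frac12+2^{-j-2}$.  By
\eqref{eq:many-arcs},
\[
 2(\alpha-\omega)\leq2\alpha-1-2^{-j-1}\leq3\alpha-3.\qedhere
\]
\end{proof}

\begin{proposition}[cost of a missing split]\label{prop:missing}
If $\eps<w_e/3$, then
\[
 L_\delta(T)-L_\delta(T^\circ)\geq\frac{w_e-3\eps}{2}>0.
\]
\end{proposition}

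\begin{proof}
Every edge of $T^*$ has a side whose leaves all have one color.  By
\eqref{eq:alpha} and Lemma~\ref{lem:separation}, no term of
\eqref{eq:length} increases when $T$ is replaced by $T^\circ$.  The term of
$e$ decreases by $w_e(\alpha-1)$.  Inequality \eqref{eq:compare} now gives
$L_\delta(T)-L_\delta(T^\circ)\geq(w_e-3\eps)(\alpha-1)$, and
$\alpha-1\geq\frac12$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:spr}]
Rescale so that the assumptions of Sections~\ref{sec:twin}
and~\ref{sec:five} hold.  We claim that at most two improving moves turn
any tree $T$ into one that shares a cherry with $T^*$.  Suppose that there
is no common cherry yet, and choose a small branch $S$ of $T^*$.  If $S$ is
not crossed, apply Lemma~\ref{lem:choice}.  If it is crossed, apply
Lemma~\ref{lem:five}, preceded by Lemma~\ref{lem:join} when $S$ is not a
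branch of $T$.  In either case the last move places a leaf next to its
twin, which proves the claim.

We proceed by induction on $n$.  For $n=4$, trees with a common cherry are
equal.  For $n\geq5$, obtain a common cherry $\{u,v\}$ and contract it to a
leaf $c$ in both trees.  Define
\[
 \bar\delta(c,z)=\tfrac12\bigl(\delta(u,z)+\delta(v,z)\bigr),
\]
keep the other values of $\delta$, and define $\bar d$ in the same way.
Then $\|\bar\delta-\bar d\|_\infty\leq\eps$.  Moreover, $\bar d$ is a tree
metric on the contraction of $T^*$ in which the remaining internal edges
keep their lengths.  By \eqref{eq:contract}, every tree $T$ with the cherry
$\{u,v\}$ satisfies
\[
 L_\delta(T)=L_{\bar\delta}(\overline T)+\tfrac12\delta(u,v).
\]
The at most $2(n-4)$ improving moves supplied by induction thus lift to
improving SPR moves on $X$, for a total of at most $2(n-3)$.

It follows that $T^*$ is the unique minimizer of $L_\delta$ and that every
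other tree admits an improving move.  Since there are finitely many trees,
BSPR ends at $T^*$.

Optimality of $1/2$ is due to Atteson \cite{Atteson} and is already visible
on four leaves.  Let $T^*$ have cherries $\{x,y\},\{a,b\}$ and an internal
edge of length $1$.  Add $\eps$ to $d(x,y)$ and $d(a,b)$, and subtract it
from $d(x,a)$ and $d(y,b)$.  If $\eps>1/2$, the tree with cherries
$\{x,a\},\{y,b\}$ is the unique minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Proposition~\ref{prop:missing}, a tree that does not display the split
of $e$ is not a minimizer.

For optimality, fix $\eps\in(1/3,1/2)$ and let $X=\{x,y\}\cup P\cup Q$ be a
disjoint union with $|P|=|Q|=m$.  Let $T^*$ have the cherry $\{x,y\}$.
Give the edge $e$ above this cherry and all pendant edges length $1$, and
give the other edges length $\theta$.  Put $\delta=d-\eps$ on the pairs
$\{x,p\}$ with $p\in P$ and $\{y,q\}$ with $q\in Q$, and put
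$\delta=d+\eps$ on all other pairs.  In the limit $\theta=0$,
Lemma~\ref{lem:planar} gives
\[
 L_\delta(T)=K-2\pi_T(x,y)
 -2\eps\Bigl(\sum_{p\in P}\pi_T(x,p)+\sum_{q\in Q}\pi_T(y,q)\Bigr),
\]
where $K=n+2+\eps n/2$ does not depend on $T$.

If $\{x,y\}$ is a cherry of $T$, the expression in parentheses is $1/2$,
and $L_\delta(T)=K-1-\eps$.  Now take a path from $x$ to $y$ with $2m$
internal vertices, and attach the leaves of $P$ to the first $m$ and those
of $Q$ to the last $m$.  For this tree the expression is $2(1-2^{-m})$, so
its balanced length is less than $K-4\eps(1-2^{-m})$.  Because $3\eps>1$,
this is less than $K-1-\eps$ for large $m$.  These finitely many strict
comparisons persist for small $\theta>0$.  No minimizer then displays the
split of $e$, although $w_e=1$ and $\|\delta-d\|_\infty=\eps$.
\end{proof}

\section{Discussion}

The planar order explains why the two constants differ.  Moving a leaf a
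long way replaces three adjacencies by three others, whereas an edge of
$T^*$ loses at most one arc.  Counting only the edge above the twins in
Corollary~\ref{cor:criterion} gives a gain of $1-\lambda$ against a norm of
at most $3(1-\lambda)$, which recovers the bound $1/3$ of \cite{BGHM09}.
The example for Theorem~\ref{thm:edge} shows that one long edge cannot give
more.  The value $1/2$ requires the neighboring edges to be long as well.

For the global minimizer, the bound on the errors can be replaced by a
weaker condition.  Following \cite{MLP09}, call $\delta$ \emph{quartet
consistent} with $T^*$ if
\[
 \delta(a,b)+\delta(p,q)<\delta(a,p)+\delta(b,q)
\]
for all distinct $a,b,p,q$ such that an edge of $T^*$ separates $a,b$ from
$p,q$.  The hypothesis of Theorem~\ref{thm:spr} implies this condition.  It
is sufficient for greedy insertion \cite{BM13}, but not for neighbor
joining \cite{MLP09}.  We record a short argument that it is also
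sufficient for BME itself, which extends the theorem of \cite{PGG10}.

\begin{proposition}[quartet consistent input]\label{prop:quartet}
If $\delta$ is quartet consistent with $T^*$, then $T^*$ is the unique
minimizer of $L_\delta$.
\end{proposition}

\begin{proof}
We use induction on the number of leaves, starting from the trivial case of
three.  Put $c_x(T)=L_\delta(T)-L_\delta(T-x)$.  By
Lemma~\ref{lem:planar}(i) and (ii),
\[
 2c_x(T)=\mathbb E\bigl[\delta(x,p)+\delta(x,q)-\delta(p,q)\bigr],
\]
where $p,q$ are the neighbors of $x$ in the planar order of $T$.  Let
$T\ne T^*$, and let $\{x,y\}$ be a cherry of $T$.  Then $x$ and $y$ are
always adjacent and their other neighbors have the same distribution, so
$c_x(T)+c_y(T)=\delta(x,y)$.  Consequently,
\begin{equation}\label{eq:induct}
 \begin{split}
 2\bigl(L_\delta(T)-L_\delta(T^*)\bigr)
 ={}&\sum_{u\in\{x,y\}}\bigl(L_\delta(T-u)-L_\delta(T^*-u)\bigr)\\
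 &+\delta(x,y)-c_x(T^*)-c_y(T^*).
 \end{split}
\end{equation}
The sum is nonnegative by induction.  If $x,y$ are twins, the second line
vanishes, and the sum is positive because $T-x\ne T^*-x$.

Otherwise let $Z_1,\ldots,Z_k$, with $k\geq2$, be the branches hanging from
the path from $x$ to $y$ in $T^*$.  Put $f(u)=\delta(x,u)-\delta(y,u)$, and
let $f_i$ be the average of $f$ over $Z_i$ with weights
$2^{-\operatorname{depth}(u)}$.  Quartet consistency gives
$f_1<\cdots<f_k$.  In the planar order of $T^*$, one neighbor $p$ of $x$
lies in $Z_1$.  The other neighbor $q$ is independent of $p$.  It equals
$y$ with probability $2^{1-k}$ and lies in $Z_i$ with probability $2^{1-i}$
for $i\geq2$.  Within each branch, both are distributed by the weights just
given.  The quantity $\delta(x,p)+\delta(x,q)-\delta(p,q)$ equals
$\delta(x,y)+f(p)$ if $q=y$.  Otherwise it is less than $\delta(x,y)+f(q)$,
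by quartet consistency.  Hence
\[
 2c_x(T^*)<\delta(x,y)+2^{1-k}f_1+\sum_{i=2}^k2^{1-i}f_i.
\]
Adding the corresponding inequality for $y$ gives
\[
 2\bigl(c_x(T^*)+c_y(T^*)-\delta(x,y)\bigr)
 <\sum_{i=2}^{k-1}\bigl(2^{1-i}-2^{i-k}\bigr)f_i\leq0.
\]
The last step holds because the $f_i$ increase, while the coefficients are
positive for $i<(k+1)/2$ and change sign under $i\mapsto k+1-i$.  The second
line of \eqref{eq:induct} is therefore positive.
\end{proof}

Theorem~\ref{thm:edge} and Proposition~\ref{prop:quartet} concern global
minimizers, and the separation $T^\circ$ is in general more than one SPR
move away from $T$.  We have not determined whether BSPR from an arbitrary
starting tree has a positive edge safety radius independent of $n$, or
whether it always succeeds on quartet consistent input.

\end{document}
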